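\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ar}{\mathbb{A}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Action and Langevin motion: the path probability of a particle observed only through its position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the probability that a Langevin particle, subject to nonlinear forces and friction in any dimension, passes through gates of width $\delta$ placed along a given path at time intervals $\Delta t$. The velocity is not observed. Up to a factor independent of the path and of the forces, the probability is $\exp[-I+O(\delta^{2/3}+\Delta t)]$, where $I$ is the Onsager--Machlup functional. No relation between $\delta$ and $\Delta t$ is needed, and the order of the error is optimal. The estimate is a case of a theorem on convex tubes, which gives the same exponent for every norm invariant under coordinate reflections, without the domination and small ball hypotheses of earlier work. Without friction, $I$ is proportional to the squared first variation of the mechanical action. The action itself, usual or dissipative, cannot be the exponent.
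\end{abstract}

\section{Introduction}

A camera filming a small bead in a gas records a sequence of positions, each known within some resolution. One can draw a curve in advance, repeat the experiment, and count how often the bead is found close to the curve in every frame. The resulting frequency is the probability of the path. It involves no measurement of the velocity, which between two frames may take any value.

El Kaabouchi and Wang \cite{EW}, following the simulations of \cite{Lin}, defined the path probability in this way. For the Langevin equation they proposed the law $e^{-\eta A}/Z$, where $A$ is the mechanical action or, with friction, the dissipative action of \cite{WW}. Their calculation replaces the solution by a Newtonian trajectory plus a random walk, and linearizes the potential. Neither step is exact, so the probability of their event under the Langevin dynamics remains to be found.

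The rigorous theory that grew from the work of Machlup and Onsager \cite{MO} concerns a different event, in which the \emph{velocity} is confined. Aihara and Bagchi \cite{AB} treated additive noise. Liu and Gao \cite{LG} allowed a class of norms, extending results of Capitaine \cite{Cap} for first order equations (see also \cite{SZ,LZ}). In the recent version of Wu, Chao and Duan \cite{WCD}, the norm must be invariant under coordinate reflections, control the $L^4$ norm of the velocity, and satisfy a small ball estimate. Huang, Zhang and Zimmer \cite{HZZ} obtained a relative error $O(\epsilon)$ for uniform velocity tubes of radius $\epsilon$, multiplicative noise included. For overdamped motion, an expansion in the tube radius is given in \cite{KA}. These results do not apply to position gates, which bound no $L^p$ norm of the velocity.

In this work we prove, for the gates of \cite{EW} and in the notation of Section 2, that
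\[
P_k=\frac1Z\,e^{-I(z_k)}\left[1+O(\delta^{2/3}+\Delta t)\right],
\]
where
\begin{equation}\label{I}
I(z)=\int_0^T\Big[\frac{|m\ddot z+\nabla V(z)-f_d(z,\dot z)|^2}{2\sigma^2}+\frac{\dv_v f_d(z,\dot z)}{2m}\Big]dt .
\end{equation}
The functional $I$ is the known Onsager--Machlup functional. To our knowledge, the new results are its validity for position gates with an optimal error, and its validity for reflection invariant convex tubes under the sole condition that they shrink. For uniform velocity tubes and additive noise, the error $O(\epsilon)$ improves to $O(\epsilon^2)$. The frictionless case is treated first and the dissipative case second.

The proof uses the log-concavity of Wiener measure conditioned on a convex set, which Harg\'e \cite{Har} applied to approximate limits. It also uses a control of the conditioned L\'evy area, an idea of Lyons and Zeitouni \cite{LZ}. We combine them through a transport inequality, which reduces exponential moments to ordinary moments and makes small ball estimates unnecessary.

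\section{The model}

The position $x(t)\in\R^d$, $0\le t\le T$, obeys
\begin{equation}\label{lang}
m\ddot x=F(x,\dot x)+\sigma\dot B,\qquad F(x,v)=-\nabla V(x)+f_d(x,v),
\end{equation}
with $x(0)=a$, $\dot x(0)=v_0$ and $B$ a standard Brownian motion. We assume that $F$ is $C^4$ and that its derivatives of orders one to four are bounded. A \emph{path} is a function $z$ with $z(0)=a$, $\dot z(0)=v_0$ and $\ddot z\in L^2$.

Let $\mathcal C=-\mathcal C\subset\R^d$ be compact and convex with nonempty interior. With $\Delta t=T/n$ and $t_i=i\Delta t$, the tube around $z$ is the event
\begin{equation}\label{gates}
\mathcal T(z)=\{x(t_i)-z(t_i)\in\delta\,\mathcal C,\ i=1,\dots,n\}.
\end{equation}
The value $\Delta t=0$ means that the constraint holds at all times. For a finite family of paths we set $P_k=\PP(\mathcal T(z_k))/\sum_j\PP(\mathcal T(z_j))$. The definition of \cite{EW} is the case $d=1$, $\mathcal C=[-\frac12,\frac12]$. We write $\varepsilon=\delta^{2/3}+\Delta t$.

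Rescaling $x$ by $m/\sigma$, we take $m=\sigma=1$ in the proofs. The constants $C$ may depend on the model and on the path, but not on $\delta$, $\Delta t$ or the set $K$ below.

Let $\Omega$ be the space of continuous functions $w:[0,T]\to\R^d$ with $w_0=0$, and $\gamma$ the Wiener measure. Let $H$ be the Cameron--Martin space, with $|h|_H=\|\dot h\|_{L^2}$. We put
\[
w_{st}=w_t-w_s,\qquad y_t=\int_0^tw_s\,ds,\qquad \xi_t=(y_t,w_t).
\]
For $w=\dot x-\dot z$, the event (\ref{gates}) has the form $\{w\in K\}$, where
\begin{equation}\label{K}
K\subset\Omega\text{ is closed and convex},\qquad K=-K,\qquad\gamma(K)>0 .
\end{equation}
We work with any such $K$. Its size is measured by two deterministic numbers, involving $\zeta_t=(z_t,\dot z_t)$ and $r_t=F(\zeta_t)-\ddot z_t$:
\[
\rho=\sup_{h\in K,\ |h|_H\le1}\|h\|_\infty,\qquad
\beta=\sup_{h\in K,\ |h|_H\le1}\Big|\int_0^Tr\cdot\dot h\,dt\Big| .
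\]
If $z\in C^3$, integration by parts gives $\beta\le C\rho$. For any path, approximating $r$ in $L^2$ by $C^1$ functions shows that $\beta\to0$ as $\rho\to0$. Throughout, $\rho$ is smaller than a constant depending on the model and the path. We note three properties.

\medskip
\noindent$\bullet$ \emph{For the gates (\ref{gates}), $\rho\le C\sqrt\varepsilon$.} Let $h\in K$ with $|h|_H\le1$. Each $t$ lies in an interval between two times $t_i$ whose length $\lambda$ satisfies $\delta^{2/3}\le\lambda\le\varepsilon$. On this interval the mean of $h$ is at most $C\delta/\lambda$, and its oscillation is at most $\sqrt\lambda$.

\medskip
\noindent$\bullet$ \emph{For the balls of a lower semicontinuous norm $\|\cdot\|:\Omega\to[0,\infty]$, $\rho$ tends to zero with the radius.} Otherwise there are $h_j$ with $|h_j|_H\le1$, $\|h_j\|\to0$ and $\|h_j\|_\infty\ge c>0$. By Arzel\`a--Ascoli, a subsequence converges uniformly to some $h\ne0$, and then $\|h\|=0$, which is impossible.

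\medskip
\noindent$\bullet$ If $h\in H$ is a difference of two elements of $K$, then $h/\max(2,|h|_H)$ lies in $K$ and in the unit ball of $H$. With $\omega(\tau)=\min(\sqrt\tau,\rho)$, this gives
\begin{equation}\label{diff}
\|h\|_\infty\le\rho\,(2+|h|_H),\qquad |h_{st}|\le2\omega(t-s)(2+|h|_H).
\end{equation}

Let $\mu=\gamma(\,\cdot\,|K)$. From now on $\E$ and $\|\cdot\|_p$ refer to $\mu$. The process $w=\dot x-\dot z$ solves $dw=(r+g)\,dt+dB$, where $g(t,\xi)=F(\zeta_t+\xi)-F(\zeta_t)$. As $g$ is globally Lipschitz, Girsanov's theorem gives
\begin{equation}\label{gir}
\PP(\dot x-\dot z\in K)=\gamma(K)\,\E e^{\Phi},\qquad
\Phi=\int_0^T(r+g)\cdot dw-\frac12\int_0^T|r+g|^2dt .
\end{equation}

\section{Path probability in the absence of friction}

We begin with estimates valid for every $F$. Converting $\int g\cdot dw$ to Stratonovich form produces the term $-\frac12\int\dv_vF(\zeta+\xi)\,dt$. Taylor's formula then gives
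\begin{equation}\label{split}
\Phi=-I(z)+L+Q+J,
\end{equation}
with the following three terms.

\medskip
\noindent$\bullet$ The first is linear in $w$:
\[
L=\int_0^Tr\cdot dw-\int_0^T\Big[r\cdot DF(\zeta)\xi+\tfrac12D(\dv_vF)(\zeta)\xi\Big]dt .
\]

\noindent$\bullet$ The second is a Taylor remainder. With $\kappa=1+|\dot\zeta|+|r|\in L^2$, it satisfies
\[
|Q|\le Cq,\qquad q(w)=|\xi_T|^2+\int_0^T\kappa_t|\xi_t|^2dt .
\]

\noindent$\bullet$ The third is the Stratonovich integral $J=\int_0^Tg(t,\xi_t)\circ dw_t$.

\medskip
To estimate them we use the log-concavity of Gaussian measures \cite{Bor}. It implies that finitely many orthonormal Wiener integrals have under $\mu$ a density $e^{-|u|^2/2}G(u)$, with $G$ even and log-concave. Such densities have three classical properties.
\begin{enumerate}
\item[(a)] The Poincar\'e inequality $\operatorname{Var}f\le\E|\nabla f|^2$ holds \cite{BL}. It implies $\|f-\E f\|_p\le C_p\|\nabla f\|_p$ for $p\ge2$.
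\item[(b)] Linear forms satisfy $\|\ell\|_p\le Cp\|\ell\|_2$ for $p\ge2$ \cite{Bor}.
\item[(c)] Talagrand's inequality holds: the squared quadratic transport distance $\mathcal W_2^2$ to any other law is at most twice the relative entropy of that law \cite{BoL}.
\end{enumerate}
The constants do not depend on the dimension.

\begin{lemma}\label{lem1}
(i) For $\ell(w)=\int_0^Tu\cdot dw$ with $u\in L^2$,
\[
\|\ell\|_2\le\sup\{|\ell(h)|:h\in K,\ |h|_H\le1\}.
\]
(ii) For every probability $\nu$ with finite entropy $\operatorname{Ent}(\nu|\mu)$, there is a coupling $w\sim\mu$, $w+h\sim\nu$ with $h\in H$ and $\E|h|_H^2\le2\operatorname{Ent}(\nu|\mu)$.
\end{lemma}

\begin{proof}
(i) Suppose $\|\ell\|_2>0$ and put $h=\E[\ell(w)w]/\|\ell\|_2$. This is an average of points $\pm w\in K$ with total weight $\|\ell\|_1/\|\ell\|_2\le1$, so $h\in K$. If $\ell'$ is defined by a step function $u'$, then (a) gives
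\[
|\ell'(h)|=|\E\ell\ell'|/\|\ell\|_2\le\|\ell'\|_2\le\|u'\|_{L^2}.
\]
Hence $h\in H$ and $|h|_H\le1$. By density, $\ell(h)=\|\ell\|_2$.

(ii) Use the Schauder coordinates of $\Omega$, which are continuous and orthonormal. For each $N$, choose a coupling of $\mu$ and $\nu$ that is optimal for the first $N$ coordinates. Its cost in those coordinates is at most $2\operatorname{Ent}(\nu|\mu)$ by (c). The couplings form a tight family. Any weak limit obeys the same bound for every finite number of coordinates, and monotone convergence concludes.
\end{proof}

Lemma \ref{lem1}(i) and (b) give
\begin{equation}\label{mom}
\|w_{st}\|_p\le C_p\,\omega(t-s),\qquad \|\xi_t\|_p\le C_p\,\rho,\qquad \E q\le C\rho^2 .
\end{equation}
They also give $\|L\|_p\le Cp(\rho+\beta)$. Since $L$ has a symmetric law, expanding the exponential yields
\begin{equation}\label{lin}
\E L=0,\qquad \ln\E e^{2L}\le C(\rho^2+\beta^2).
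\end{equation}

Call $R\in L^1(\mu)$ \emph{stable} if there are a set $\Omega_0$ of full Wiener measure and a function $N\ge0$ with $\E N^2\le C\rho^2$ such that
\begin{equation}\label{stable}
R(w+h)\le R(w)+N(w)^2+N(w)|h|_H+C\rho|h|_H^2
\end{equation}
whenever $h\in H$ and $w,w+h\in K\cap\Omega_0$. Sums of stable functionals are stable. By (\ref{diff}),
\[
q(w+h)\le2q(w)+C\rho^2(1+|h|_H^2).
\]
Thus every functional bounded in modulus by $Cq$ is stable, with $N^2$ a multiple of $q+\rho^2$.

\begin{lemma}\label{lem2}
If $J$ is stable, then
\[
\Big|\ln\frac{\PP(\dot x-\dot z\in K)}{\gamma(K)}+I(z)-\E J\Big|\le C(\rho^2+\beta^2).
\]
\end{lemma}

\begin{proof}
The sum $R=Q+J$ is stable. Put $R_j=\min(2R,j)$, and let $\nu$ be the probability proportional to $e^{R_j}\mu$. In the coupling of Lemma \ref{lem1}(ii), both $w$ and $w+h$ lie in $K\cap\Omega_0$ almost surely. Therefore
\[
\ln\E e^{R_j}=\int R_j\,d\nu-\operatorname{Ent}(\nu|\mu)
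\le\E\big[2R(w+h)-\tfrac12|h|_H^2\big].
\]
Insert (\ref{stable}), take $\rho$ so small that $2C\rho\le\frac14$, and use $2N|h|_H-\frac14|h|_H^2\le4N^2$. Letting $j\to\infty$, we get $\ln\E e^{2R}\le2\E R+6\E N^2$. The inequalities of Jensen and Cauchy--Schwarz, with (\ref{lin}), now give
\[
\E R\le\ln\E e^{L+R}\le\E R+C(\rho^2+\beta^2).
\]
It remains to use (\ref{gir}), (\ref{split}) and $|\E Q|\le C\rho^2$.
\end{proof}

Suppose now that $f_d=0$. Then $g_t=F(z_t+y_t)-F(z_t)$ is differentiable in time, with $|g_t|+|\dot g_t|\le C|\xi_t|$. Hence
\[
J=g_T\cdot w_T-\int_0^T\dot g_t\cdot w_t\,dt
\]
is bounded by $Cq$. It is therefore stable and $|\E J|\le C\rho^2$. For the action $A(z)=\int_0^T[\frac m2|\dot z|^2-V(z)]dt$ we have $\delta A/\delta z=-m\ddot z-\nabla V(z)$, and Lemma \ref{lem2} becomes the following.

\begin{theorem}\label{th1}
If $f_d=0$, then for every $K$ satisfying (\ref{K}),
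\[
\PP(\dot x-\dot z\in K)=\gamma(K)\exp\Big[-\frac1{2\sigma^2}\int_0^T\Big|\frac{\delta A}{\delta z}\Big|^2dt+O(\rho^2+\beta^2)\Big].
\]
For the gates (\ref{gates}) and $z\in C^3$, the error is $O(\delta^{2/3}+\Delta t)$.
\end{theorem}

The most probable path is thus the Newtonian trajectory $f$, at every noise strength. It makes the action stationary but need not minimize it, as the harmonic oscillator beyond half a period shows.

It is instructive to see how the action itself arose in \cite{EW}. The process used there is $f+\sqrt{2D}B$, whose exponent is $\frac1{4D}\int|\dot z-\dot f|^2dt$ by the Cameron--Martin formula. If $z$ and $f$ have the same end points, integration by parts turns this exponent into
\[
\frac1{2mD}\Big\{A(z)-A(f)+\int_0^T\big[V(z)-V(f)-\nabla V(f)\cdot(z-f)\big]dt\Big\}.
\]
Linearizing $V$ discards the last integral. For a harmonic potential, that integral exactly cancels the contribution of $V$ to $A(z)-A(f)$.

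\section{Path probability in the presence of friction}

When $F$ depends on the velocity, $J$ is a true stochastic integral and involves the L\'evy area. Define
\[
\XX_{st}=\int_s^tw_{su}\otimes\circ\,dw_u=\tfrac12w_{st}\otimes w_{st}+\Ar_{st},
\]
where the area $\Ar_{st}$ is antisymmetric. We assume for the moment that
\begin{equation}\label{area}
|\E\Ar_{st}|\le\Lambda\sqrt{t-s}\;\omega(t-s)\qquad(0\le s<t\le T),
\end{equation}
and allow the constants to depend on $\Lambda$. We call $K$ \emph{reflection invariant} if, in some orthonormal basis of $\R^d$, it is invariant under each map $w^i\mapsto-w^i$. In that case $\E\Ar_{st}=0$, so $\Lambda=0$. This is automatic for $d=1$.

The derivative of the area in a direction $h\in H$ is
\[
D_h\Ar^{ij}_{st}=\frac12\int_s^t\big[(w^j_{ut}-w^j_{su})\,\dot h^i_u-(w^i_{ut}-w^i_{su})\,\dot h^j_u\big]du .
\]
By (\ref{mom}), the gradient satisfies
\begin{equation}\label{grad}
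\big\|\,|D\Ar_{st}|_H\big\|_p\le C_p\sqrt{t-s}\;\omega(t-s).
\end{equation}
Apply (a) to the areas of polygonal approximations of $w$. These converge with their gradients in $L^p(\gamma)$, hence in $L^p(\mu)$. Together with (\ref{mom}) and (\ref{area}), we obtain
\begin{equation}\label{XX}
\|\XX_{st}\|_p\le C_p\sqrt{t-s}\;\omega(t-s).
\end{equation}

We next bound line integrals by the dyadic argument of rough path theory \cite{FH}. Let $w$ first be Lipschitz. For $\varphi:\R^d\to\R^d$, put
\[
\Gamma_\tau(\varphi)=\int_0^\tau\varphi(w_t)\cdot dw_t,\qquad
[\varphi]=|\varphi(0)|+|D\varphi(0)|+\sup|D^2\varphi| .
\]
Let $\Xi_{st}=\varphi(w_s)\cdot w_{st}+D\varphi(w_s)\XX_{st}$, where $D\varphi\,\XX=\sum\partial_i\varphi_j\XX^{ij}$. For $s<u<t$,
\begin{align*}
\Xi_{su}+\Xi_{ut}-\Xi_{st}={}&\big[\varphi(w_u)-\varphi(w_s)-D\varphi(w_s)w_{su}\big]\cdot w_{ut}\\
&+\big[D\varphi(w_u)-D\varphi(w_s)\big]\XX_{ut}.
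\end{align*}
The sum of these differences over all dyadic subintervals $[s,t]$ of $[0,\tau]$, with $u$ the midpoint, is $\Gamma_\tau(\varphi)-\Xi_{0\tau}$. Define, with the same summation,
\[
S^j_\tau=\sum\,(|w_s|+|w_u|)^j\,|w_{su}|\,\big(|w_{su}||w_{ut}|+|\XX_{ut}|\big),\qquad j=0,1,
\]
and $M_\tau=|w_\tau|+|\XX_{0\tau}|+S^0_\tau$. Taylor's formula gives
\begin{align}
|\Gamma_\tau(\varphi)|&\le C[\varphi]\,M_\tau,\label{sew1}\\
|\Gamma_\tau(\varphi)-D\varphi(0)\XX_{0\tau}|&\le C\sup|D^3\varphi|\;S^1_\tau\qquad\text{if $\varphi$ is odd}.\label{sew2}
\end{align}
Time dependent integrands reduce to these through Fubini's theorem:
\begin{equation}\label{freeze}
\int_0^T\varphi_t(w_t)\cdot dw_t=\Gamma_T(\varphi_T)-\int_0^T\Gamma_\tau(\partial_\tau\varphi_\tau)\,d\tau .
\end{equation}

The quantities $S^j_\tau$ and $M_\tau$ are also defined for Brownian $w$. With $\tau_l=2^{-l}\tau$, the bounds (\ref{mom}), (\ref{XX}) and H\"older's inequality give
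\begin{equation}\label{SM}
\|S^j_\tau\|_p\le C_p\,\rho^j\tau\sum_{l\ge0}\min\big(\tau_l^{1/2},\rho^2\tau_l^{-1/2}\big)\le C_p\,\rho^{j+1},\qquad\|M_\tau\|_p\le C_p\,\rho .
\end{equation}

\begin{lemma}\label{lem3}
Under (\ref{area}), $J$ is stable. Moreover $|\E J|\le C\rho^2+C\Lambda\rho$, and the last term can be omitted if the matrix $\partial_vF(\zeta_t)$ is symmetric for all $t$.
\end{lemma}

\begin{proof}
We derive two inequalities for Lipschitz $w$ and $h$, and then pass to the limit.

\emph{Effect of a shift.} With $\bar h_t=\int_0^th$, we have
\[
J(w+h)-J(w)=\int_0^Tg(t,y+\bar h,w+h)\cdot\dot h\,dt+\int_0^T\varphi_t(w_t)\cdot dw_t,
\]
where
\[
\varphi_t(v)=F\big(\zeta_t+(y_t+\bar h_t,v+h_t)\big)-F\big(\zeta_t+(y_t,v)\big).
\]
The first integral is at most $C(\|w\|_{L^2}+\|h\|_\infty)|h|_H$. The bounds on the derivatives of $F$ give
\[
[\varphi_T]\le C\|h\|_\infty,\qquad[\partial_t\varphi_t]\le C\big((\kappa_t+|w_t|)\|h\|_\infty+|\dot h_t|\big).
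\]
Using (\ref{sew1}), (\ref{freeze}) and $\|h\|_\infty\le\sqrt T|h|_H$, we find
\begin{equation}\label{shift}
|J(w+h)-J(w)|\le C\big(N_0(w)+\|h\|_\infty\big)|h|_H,
\end{equation}
where $N_0=\|w\|_{L^2}+M_T+(1+\|w\|_{L^2})\|M\|_{L^2}$. The $L^2$ norms here are taken in time.

\emph{Even part.} We have
\[
\tfrac12[J(w)+J(-w)]=\int_0^Tg^o(t,y_t,w_t)\cdot dw_t,\qquad g^o(t,\xi)=\tfrac12[F(\zeta_t+\xi)-F(\zeta_t-\xi)].
\]
Write $g^o(t,y_t,v)=\psi_t(v)+\chi_t(v)$ with $\psi_t(v)=g^o(t,0,v)$. Then
\[
[\chi_T]\le C|y_T|,\qquad[\partial_t\chi_t]\le C\kappa_t|\xi_t| .
\]
The function $\psi_t$ is odd, with $D\psi_t(0)=\Theta_t:=\partial_vF(\zeta_t)$, $|D^3\psi_t|\le C$ and $|D^3\partial_t\psi_t|\le C\kappa_t$. By (\ref{sew1})--(\ref{freeze}),
\begin{multline}\label{even}
\Big|\tfrac12[J(w)+J(-w)]-\Theta_T\XX_{0T}+\int_0^T\dot\Theta_\tau\XX_{0\tau}\,d\tau\Big|\\
\le C\big(|\xi_T|M_T+S^1_T\big)+C\int_0^T\kappa_\tau\big(|\xi_\tau|M_\tau+S^1_\tau\big)d\tau .
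\end{multline}

\emph{Passage to the limit.} Let $w^l$ be the dyadic polygonal interpolants of $w$, and fix $\frac13<\alpha<\frac12$. For $\gamma$-almost every $w$, the pair $(w^l,\XX(w^l))$ converges to $(w,\XX)$ in the H\"older norms of orders $\alpha$ and $2\alpha$ \cite[Ch.~3]{FH}. By the Wong--Zakai theorem, $J(w^l)\to J(w)$ in probability, hence almost surely along a subsequence. Let $\Omega_0=-\Omega_0$ be a set of full measure on which all this holds.

Since $3\alpha>1$, dominated convergence applies on $\Omega_0$ to the series $S^j_\tau$ and to their time integrals. Also $(w+h)^l=w^l+h^l$, and interpolation increases neither $|h|_H$ nor $\|h\|_\infty$. Thus (\ref{shift}) and (\ref{even}) hold whenever $h\in H$ and $w,w+h\in\Omega_0$.

By (\ref{mom}) and (\ref{SM}), $\E N_0^2\le C\rho^2$. So (\ref{shift}) and (\ref{diff}) prove stability, with $N=C(N_0+\rho)$. The right side of (\ref{even}) has mean at most $C\rho^2$, and $\E J(w)=\E J(-w)$. Finally $\E\XX_{0\tau}=\E\Ar_{0\tau}+O(\rho^2)$ and $|\E\Ar_{0\tau}|\le\Lambda\sqrt T\rho$. The area drops out of (\ref{even}) if $\Theta$ is symmetric.
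\end{proof}

Lemmas \ref{lem2} and \ref{lem3} give the general result.

\begin{theorem}\label{th2}
If $K$ satisfies (\ref{K}) and (\ref{area}), then
\[
\PP(\dot x-\dot z\in K)=\gamma(K)\exp\big[-I(z)+O(\rho^2+\beta^2+\Lambda\rho)\big].
\]
The term $\Lambda\rho$ is absent if $K$ is reflection invariant or if $\partial_vF$ is symmetric along the path.
\end{theorem}

In particular, $I$ is the limiting exponent for \emph{every} reflection invariant, lower semicontinuous norm whose balls have positive Wiener measure. This includes the $L^p$ norms for all $p\ge1$, the H\"older norms of all orders below $\frac12$, and Sobolev norms of negative order. For $K=\{\|w\|_\infty\le\epsilon\}$ and $z\in C^3$, the error is $O(\epsilon^2)$.

Gates of arbitrary shape need not be reflection invariant. For them, time reversal replaces the missing symmetry.

\begin{lemma}\label{lem4}
The gates (\ref{gates}) with $\Delta t>0$ satisfy (\ref{area}) with $\Lambda$ depending only on $d$.
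\end{lemma}

\begin{proof}
Suppose first that the gate times inside $(s,t)$ are symmetric about the midpoint. We compare $w$ with a process pinned at $\xi_s=\xi_t=0$.

Let $\mathcal E\subset H$ be spanned by the vectors representing the components of $y_{t_1},\dots,y_{t_n},\xi_s,\xi_t$. Let $\mathcal E_1$, of dimension $j\le4d$, be spanned by those representing $\xi_s,\xi_t$. Write the component of $w$ in $\mathcal E$ as $(p,p')$, with $p\in\mathcal E_1$ and $p'\perp\mathcal E_1$. Its density under $\mu$ is proportional to $e^{-U}$, where $U=\frac12(|p|^2+|p'|^2)$ on $K\cap\mathcal E$ and $U=\infty$ elsewhere. The remaining component of $w$ is an independent Gaussian process.

Put $G(p)=\int e^{-U(p,p')}dp'$, and let $\nu_p$ be the law of $p'$ given $p$. The function $G$ is even and log-concave, so it is maximal at $0$. Let $\nu$ be the density of the midpoint of an optimal coupling of $\nu_p$ and $\nu_0$. The functional $\int\nu\ln\nu$ is convex along optimal transport \cite{McC}. Together with the Gibbs inequality and the uniform convexity of $U$, this gives
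\begin{align*}
-\ln G(0)\le-\ln G(p/2)&\le\int U(p/2,\cdot)\,\nu+\int\nu\ln\nu\\
&\le-\tfrac12\ln G(p)-\tfrac12\ln G(0)-\tfrac18\big(|p|^2+\mathcal W_2^2(\nu_p,\nu_0)\big).
\end{align*}
Thus $|p|^2+\mathcal W_2^2(\nu_p,\nu_0)\le4\ln[G(0)/G(p)]$.

For $0<\theta<1$, integrating $G(\theta p)\ge G(p)^\theta G(0)^{1-\theta}$ gives $\E[G(0)/G(p)]^{1-\theta}\le\theta^{-j}$. Jensen's inequality and the limit $\theta\to1$ yield the classical bound $\E\ln[G(0)/G(p)]\le j$. Consequently there is a coupling in which $w\sim\mu$, the process $w'=w+h\in K$ has the pinned law, and $\E|h|_H^2\le16d$.

On $[s,t]$, the integral $y'$ of $w'$ is the Gaussian process with Cameron--Martin space $H^2_0(s,t)$, conditioned on the interior gates. Its law is invariant under $y'_u\mapsto y'_{s+t-u}$. This map reverses the sign of the area, defined as the limit of polygonal areas on uniform partitions of $[s,t]$. Hence $\Ar_{st}(w')$ has a symmetric law. On the other hand,
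\[
\Ar_{st}(w')-\Ar_{st}(w)=D_h\Ar_{st}(w)+\Ar_{st}(h).
\]
By (\ref{grad}), the first term on the right has $L^1$ norm at most $C\sqrt{t-s}\,\omega(t-s)$. So has the second, by (\ref{diff}) and $|\Ar_{st}(h)|\le C\sqrt{t-s}\,|h|_H\sup_{s\le u\le t}|h_{su}|$. This proves (\ref{area}) for such intervals.

Any interval splits into at most three intervals of this kind, by cutting at its first and last gate times. The area is additive up to products of increments. By (\ref{mom}), their means are at most $C\omega(t-s)^2\le C\sqrt{t-s}\,\omega(t-s)$.
\end{proof}

We can now apply Theorem \ref{th2} to the gates, with $\rho\le C\sqrt\varepsilon$. The bounds are uniform in $n$. They therefore pass to $\Delta t=0$, whose tube is the decreasing limit of those with $n=2^l$.

\begin{theorem}\label{th3}
Let $p_0$ be the probability that a particle with $F=0$ passes the gates placed along the uniform motion $a+v_0t$. For every path,
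\[
\PP(\mathcal T(z))/p_0\longrightarrow e^{-I(z)}
\]
as $\delta\to0$ and $\Delta t\to0$ in any manner. If $z\in C^3$, then
\begin{equation}\label{main}
\PP(\mathcal T(z))=p_0\exp\big[-I(z)+O(\delta^{2/3}+\Delta t)\big],
\end{equation}
provided $\mathcal C$ is reflection invariant or $\partial_vF$ is symmetric along the path. This covers $d=1$, balls, ellipsoids and boxes, and any $\mathcal C$ when the friction derives from a Rayleigh function. In the remaining case, (\ref{main}) holds with error $O(\delta^{1/3}+\Delta t^{1/2})$.
\end{theorem}

Normalization gives the formula for $P_k$ announced in the introduction. If $\dv_vf_d$ is constant, as for Stokes friction, (\ref{I}) shows that the damped Newtonian trajectory is the unique most probable path.

\begin{corollary}
Let $\mathcal A$ be a functional continuous in the $C^1$ topology. Then $P_k$ cannot converge to $e^{-\mathcal A(z_k)}/Z$ for all finite families of smooth paths from $a$ to a given point $b$. This excludes every multiple of the action, and of the dissipative action of \cite{EW,WW}.
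\end{corollary}

\begin{proof}
Otherwise $I-\mathcal A$ is constant on these paths. Take one of them, $z$, and a nonzero smooth function $\phi:(0,T)\to\R^d$ with compact support. The paths $z_j=z+j^{-3/2}\sin(jt)\phi(t)$ converge to $z$ in $C^1$, whereas $I(z_j)\to\infty$.
\end{proof}

We end with three remarks on the limits of these statements. Two of them use the small ball estimate of \cite{KS} for integrated Brownian motion, which implies $p_0\ge\exp(-C\delta^{-2/3})$ for small $\delta$.

\medskip
\noindent$\bullet$ \emph{The order of the error in (\ref{main}) is optimal.} Take $d=1$, $F=-v$ and $z=0$, and put $Y=\int_0^Tw^2dt$. Then $\Phi+I=-\frac12w_T^2-\frac12Y$, so
\[
\ln[\PP(\mathcal T(z))/p_0]+I\le-\tfrac12\E Y+\tfrac18\E Y^2 .
\]
By (\ref{mom}), $\E Y^2\le C\varepsilon^2$. It suffices to show $\E Y\ge c\varepsilon$.

If $\Delta t>0$, let $h_i$ be one period of a sine on $[t_{i-1},t_i]$, zero elsewhere, with $|h_i|_H=1$. The set $K$ is invariant under translations along the $h_i$. The corresponding coordinates of $w$ are therefore independent standard Gaussians, independent of the rest. Hence $\E Y\ge\sum\|h_i\|_{L^2}^2=T\Delta t/4\pi^2$.

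Next, Jensen's inequality and the formula $\int e^{-\theta^2Y/2}d\gamma=(\cosh\theta T)^{-1/2}$ give
\[
e^{-\theta^2\E Y/2}\le\sqrt2\,\exp\big(-\theta T/2+C\delta^{-2/3}\big).
\]
Taking for $\theta$ a large multiple of $\delta^{-2/3}$ yields $\E Y\ge c\delta^{2/3}$.

\medskip
\noindent$\bullet$ \emph{Theorem \ref{th2} fails without a condition on the area.} The example rests on the dependence of the L\'evy area on the norm, found by Sugita \cite{Sug}. Identify $\R^2$ with $\mathbb C$, and take $T=1$, $z=0$ and the magnetic force $F=iv$, so that $I=0$. The coefficients $c_j=\int_0^1e^{-2\pi ijt}dw$ are independent under $\gamma$, with second moment $2$. Let
\[
K_n=\{|c_j|\le1/n\ \text{ for }-2n\le j\le n\}.
\]
For $h\in H$ we have $\|h\|_\infty\le|c_0|+\sum_{j\ne0}|c_j|/\pi|j|$, so $\rho\to0$. Up to products of $c_0$ with other coefficients, which have mean zero,
\[
J=\sum_{j\ge1}\frac{|c_j|^2-|c_{-j}|^2}{2\pi j}.
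\]
Only $n<j\le2n$ contributes to the mean, and $\E J\to(\ln2)/\pi$. Since $\Phi=J-\frac12\int|w|^2dt$, Jensen's inequality gives $\liminf\E e^\Phi\ge2^{1/\pi}>e^{-I}$.

\medskip
\noindent$\bullet$ \emph{For $\Delta t=0$, Theorem \ref{th3} holds for every $C^4$ force, with no growth condition.} Here an exploding solution counts as leaving the tube. Replace $F$ by a compactly supported force equal to it within distance $2$ of the curve $\zeta$. The tube imposes $|y|\le c\delta\le1$. The two tube probabilities thus differ by at most the probability that $|w|$ first reaches $1$ at a time $\tau\le T$ while $|y|\le c\delta$ on $[0,\tau]$.

On this event $w$ oscillates by at least $\frac12$ during the time $\min(\tau,4c\delta)$ preceding $\tau$. Indeed, either $w$ starts from $0$ on that interval, or its mean there has modulus at most $\frac12$. The drift contributes $O(\sqrt\delta)$, so $B$ oscillates by at least $\frac14$ within a time $4c\delta$. This has probability at most $C\delta^{-1}e^{-c'/\delta}$, which is $o(\delta^{2/3}p_0)$.

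\section{Concluding remarks}

The probability of following a path, defined by position measurements alone, has been obtained from the Langevin equation with and without friction. Its exponent is the Onsager--Machlup functional, however the resolution and the sampling interval tend to zero. The error in (\ref{main}) is of order $\delta^{2/3}+\Delta t$, and in general no smaller. The conclusion of \cite{EW} that the Newtonian trajectory is the most probable path is confirmed when the friction has constant divergence in the velocity. The exponential dependence on the action is ruled out, and in the frictionless case it is replaced by a Gaussian dependence on the first variation of the action.

We have assumed additive noise and four derivatives of the force, whereas the results of \cite{WCD} for additive noise need two. State dependent noise, treated in \cite{WCD,HZZ} for velocity tubes, is not covered here.

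\begin{thebibliography}{99}
\bibitem{EW} A. El Kaabouchi and Q. A. Wang, Least action principle and stochastic motion: a generic derivation of path probability, arXiv:1502.06006.
\bibitem{Lin} T. L. Lin et al., Path probability distribution of stochastic motion of non dissipative systems: a classical analog of Feynman factor of path integral, arXiv:1310.0411.
\bibitem{WW} Q. A. Wang and R. Wang, arXiv:1201.6309.
\bibitem{MO} S. Machlup and L. Onsager, Fluctuations and irreversible process II. Systems with kinetic energy, Phys. Rev. 91 (1953) 1512.
\bibitem{AB} S. Aihara and A. Bagchi, On the Mortensen equation for maximum likelihood state estimation, IEEE Trans. Automat. Control 44 (1999) 1955.
\bibitem{LG} S. Liu and H. Gao, The Onsager--Machlup action functional for degenerate SDEs in a class of norms, Statist. Probab. Lett. (2024).
\bibitem{Cap} M. Capitaine, Onsager--Machlup functional for some smooth norms on Wiener space, Probab. Theory Related Fields 102 (1995) 189.
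\bibitem{SZ} L. A. Shepp and O. Zeitouni, A note on conditional exponential moments and Onsager--Machlup functionals, Ann. Probab. 20 (1992) 652.
\bibitem{LZ} T. Lyons and O. Zeitouni, Conditional exponential moments for iterated Wiener integrals, Ann. Probab. 27 (1999) 1738.
\bibitem{WCD} W. Wu, Y. Chao and J. Duan, Onsager--Machlup theory and transition pathways for degenerate stochastic systems with multiplicative noise, arXiv:2611.11270.
\bibitem{HZZ} Q. Huang, A. Zhang and J. Zimmer, Tube geometry and Onsager--Machlup functionals for degenerate diffusions with multiplicative noise, arXiv:2612.38833.
\bibitem{KA} J. Kappler and R. Adhikari, Stochastic action for tubes: connecting path probabilities to measurement, arXiv:2006.16816.
\bibitem{Har} G. Harg\'e, A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces, Probab. Theory Related Fields 130 (2004) 415.
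\bibitem{Bor} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974) 239.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976) 366.
\bibitem{BoL} S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, Geom. Funct. Anal. 10 (2000) 1028.
\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997) 153.
\bibitem{KS} D. Khoshnevisan and Z. Shi, Chung's law for integrated Brownian motion, Trans. Amer. Math. Soc. 350 (1998) 4253.
\bibitem{Sug} H. Sugita, Various topologies in the Wiener space and L\'evy's stochastic area, Probab. Theory Related Fields 91 (1992) 283.
\end{thebibliography}

\end{document}
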